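\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm, fullpage}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ntn}[prop]{Notation}
\numberwithin{equation}{prop}

\newcommand{\Car}{\operatorname{Car}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
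\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Lagrangianity up to universal homeomorphism\\ for holonomic arithmetic $\D$-modules and \'etale sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characteristic variety of a holonomic arithmetic $\D$-module need not be Lagrangian, even for the constant isocrystal on the complement of a singular divisor. We prove that a finite radicial morphism always removes this defect. Every holonomic $F$-$\D^\dag$-module on a smooth projective formal scheme has a radicial direct image whose characteristic variety lies in the conormal bundles of a stratification. Locally, it suffices to raise suitable coordinates to suitable powers of $p$. There is no hypothesis on the ramification. The same theorem holds for the singular support of any constructible \'etale sheaf.
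\end{abstract}

\tableofcontents

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, its ring of Witt vectors $\V$, and a smooth formal $\V$-scheme $\X$ with special fiber $X$. A coherent $\D^\dag_{\X,\Q}$-module $\M$ with a Frobenius structure has a characteristic variety $\Car(\M)\subset T^*X$ (see \cite[5.2]{Be3}). Over the complex numbers, the characteristic variety of a holonomic module is Lagrangian and lies in the conormal bundles of a stratification. This is what ties microlocal geometry to the geometry of subvarieties (see \cite[Ch.~VIII]{KS}). In Berthelot's theory, Caro \cite{Ca3} proved that $\Car(\M)$ is equidimensional when $\M$ is holonomic, and Lagrangian when $\M$ is an overconvergent $F$-isocrystal which is log extendable along a strict normal crossing divisor. He expected Lagrangianity to fail in general. For \'etale sheaves, Beilinson \cite{Bei} proved equidimensionality, and the failure of Lagrangianity had been observed by Deligne (see \cite[1.3]{Bei}). Bitoun's Lagrangianity theorem \cite{Bit} concerns reductions, modulo large primes, of modules of characteristic zero. Semistable reduction \cite{Ked} brings an overconvergent $F$-isocrystal to Caro's situation, but the alteration changes the category of coefficients, and Lagrangianity does not descend along it.

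A universal homeomorphism preserves the category of coefficients, but it can change the cotangent bundle. We show that this freedom is enough to restore Lagrangianity for all holonomic objects.

\begin{thm*}[see \ref{local}, \ref{global} and \ref{etale}]
Let $\X$ be a smooth projective formal $\V$-scheme and $\M$ be a holonomic $F$-$\D^\dag_{\X,\Q}$-module.
\begin{enumerate}
\item There is a finite morphism $\psi\colon\X\to\hP^N$, radicial on the special fibers, such that $\Car(\psi_+\M)$ lies in the union of the conormal bundles of a stratification. It is a finite union of conormal varieties, hence Lagrangian.
\item Locally on $\X$, the same conclusion holds for a universal homeomorphism $\psi$ onto a smooth formal scheme. In suitable coordinates, $\psi(t_1,\dots,t_n)=(t_1^{q_1},\dots,t_n^{q_n})$, where the $q_i$ are powers of $p$.
\end{enumerate}
Both assertions also hold for the singular support of a constructible \'etale complex.
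\end{thm*}

By \cite{CT}, this covers every overconvergent $F$-isocrystal on a smooth quasi-projective variety, however wild. It yields a form of Thom's first isotopy lemma in characteristic $p$ (see \ref{isotopy}). The radicial morphism is necessary: the constant isocrystal on the complement of the surface $z^p=x^{2p}y$ is not Lagrangian (see \ref{example}). This confirms Caro's expectation, and shows that his normal crossing hypothesis cannot simply be dropped.

The main idea is that the direct image by Frobenius on some coordinates is also the inverse image by Frobenius on the others. Combining the estimates for the two operations pushes the characteristic variety into constant coordinate subspaces lying over its polar varieties. The same map turns these polar varieties into graphs of $p$th powers, and their conormal spaces are then exactly those coordinate subspaces. For \'etale sheaves, the two estimates are Beilinson's. For arithmetic $\D$-modules, the inverse image estimate is not formal, because inverse images need not commute with the change of level (compare \cite{Abe} for the dependence of characteristic varieties on the level). We deduce it in Section~\ref{sec-level} from a numerical invariant which cannot increase with the level.

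Several tools come from elsewhere. The use of Brylinski's Radon transform \cite{Bry} with hypersurfaces of high degree follows Beilinson, the filtered computations are Laumon's \cite{Lau}, and polar varieties are classical in stratification theory \cite{LT}. Saito \cite{Sa} used inseparable base change to make a morphism to a curve generically transversal to a singular support.

\section*{Convention, notation of the paper}
The field $k$ is algebraically closed of characteristic $p$, $\V=W(k)$ and $K=\V[1/p]$. Over a perfect field, the morphisms that we construct are defined after a finite extension. We fix $q=p^s$. Frobenius structures refer to the $q$th power Frobenius $F$, and $\sigma$ is its lifting to $\V$. Formal schemes are smooth, separated, quasi-compact and equidimensional over $\V$. They are written in gothic letters and their special fibers in roman letters. Points are closed points unless they are called generic. A \emph{stratification} is a finite partition into smooth locally closed subvarieties.

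An \emph{$F$-module} is a coherent $\D^\dag_{\X,\Q}$-module with a Frobenius structure. A \emph{module of level $m$} is a coherent $\hD^{(m)}_{\X,\Q}$-module. If $\NN$ has level $m$ and $m'\geq m$, we put
$$\NN^{[m']}:=\hD^{(m')}_{\X,\Q}\otimes_{\hD^{(m)}_{\X,\Q}}\NN .$$
Inverse images $f^*$ are taken without shift.

\section{Preliminaries on characteristic varieties of finite level}

\begin{ntn}\label{cones}
A morphism $f\colon X\to Y$ of smooth varieties gives maps $f_d\colon X\times_YT^*Y\to T^*X$ and $f_\pi\colon X\times_YT^*Y\to T^*Y$. If $C\subset T^*X$ is a closed cone whose base is proper over $Y$, we put $f_\circ C:=f_\pi(f_d^{-1}C)$. If $C\subset T^*Y$ is a closed cone, $f$ is \emph{non-characteristic} for $C$ at $x$ if $df_x$ kills no nonzero element of $C_{f(x)}$. This condition is open. When it holds everywhere, $f_d$ is finite on $f_\pi^{-1}C$ and we put $f^\circ C:=f_d(f_\pi^{-1}C)$ (see \cite[1.2]{Bei}).

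A \emph{conormal variety} is the closure of the conormal bundle $T^*_SX$ of a smooth connected locally closed subvariety $S$. A finite union of conormal varieties is Lagrangian in the sense of \cite[3.2]{Ca3}: it has pure dimension $\dim X$, and the canonical $1$-form vanishes on a dense open subset of it.
\end{ntn}

\begin{empt}[Results of Berthelot]\label{berthelot}
We use the following facts.
\begin{enumerate}[(i)]
\item The extensions $\hD^{(m)}_{\X,\Q}\to\hD^{(m')}_{\X,\Q}\to\D^\dag_{\X,\Q}$ are flat on both sides. Coherent $\D^\dag_{\X,\Q}$-modules and their morphisms descend to a finite level, uniquely up to raising the level. A module $\NN$ of level $m$ has a \emph{lattice} $\NN^\circ$, that is, a coherent $\hD^{(m)}_{\X}$-module without $p$-torsion such that $\NN^\circ_\Q=\NN$ (see \cite[3.4--3.6]{Be1}).
\item The inverse image by a lifting of the $p^r$th power Frobenius is an equivalence between levels $m$ and $m+r$. It commutes with the change of level, and for $m\geq1$ it does not depend on the lifting. Modulo $p$, this equivalence commutes with direct and inverse images (see \cite[\S\S2--4]{Be2}).
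\item Direct and inverse images of quasi-coherent complexes of $\hD^{(m)}$-modules commute with the derived reduction modulo $p$. A bounded quasi-coherent complex with coherent reduction is coherent. Proper direct images and smooth inverse images preserve coherence and, after inverting $p$, commute with the change of level. Proper direct images preserve Frobenius structures (see \cite[\S\S3--4]{Be3}).
\end{enumerate}
\end{empt}

\begin{empt}[Characteristic varieties]\label{car}
Let $\NN$ be a module of level $m$ with a lattice $\NN^\circ$. By \ref{berthelot}(ii), $\NN^\circ/p$ is the inverse image, by the $p^m$th power absolute Frobenius, of a coherent $\D^{(0)}_X$-module $\overline{\NN}_0$. Choose a good filtration of $\overline{\NN}_0$ and view $\G(\NN):=\gr\overline{\NN}_0$ as a coherent sheaf on $T^*X$. Its support $\Car(\NN)$ does not depend on the choices, and passing to a subquotient can only shrink it (see \cite[5.2]{Be3}). We call $\NN$ \emph{holonomic} if $\dim\Car(\NN)\leq\dim X$. Using the lattice $F^*\NN^\circ$, we may take
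\begin{equation}\label{GF}
\G(F^*\NN)=\G(\NN).
\end{equation}

Let $\M$ be an $F$-module. Descend it to some level, and let $\M^{(m)}$ be the resulting module at each higher level $m$, so that $\M=\varinjlim\M^{(m)}$. We call $m$ \emph{admissible} if it is a positive multiple of $s$ and the Frobenius structure descends to an isomorphism $F^*\M^{(m)}\simeq\M^{(m+s)}$. All large multiples of $s$ are admissible. By \eqref{GF}, $\Car(\M^{(m)})$ is the same for all admissible $m$, and this is Berthelot's $\Car(\M)$. It does not depend on the Frobenius structure. For a complex, we take the union over the cohomology sheaves. Caro's purity theorem \cite[2.10]{Ca3} says that if $\M$ is holonomic, every irreducible component of $\Car(\M)$ has dimension $\dim X$.
\end{empt}

The next lemma is known (see \cite[\S7]{AW} and \cite[III]{Vir}). We recall the arguments.

\begin{lem}\label{bernstein}
Let $\NN$ be a module of level $m$ on $\hP^n$.
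\begin{enumerate}
\item If $\NN\neq0$, then $\dim\Car(\NN)\geq n$.
\item If $\NN$ is holonomic, so is $\NN^{[m']}$.
\end{enumerate}
\end{lem}

\begin{proof}
We can work on $\hA^n$, with modules of global sections.

1) By Frobenius descent we may assume $m=0$. The reduction of a lattice is a finite module over the Weyl algebra of $k$, and its dimension is the same for the order filtration and the Bernstein filtration. Suppose this dimension is less than $n$. The group $\mathrm{Sp}_{2n}(\V)$ acts on the completed Weyl algebra, and transitively on $\PP^{2n-1}(k)$. After a general change of symplectic basis, the characteristic cone for the Bernstein filtration meets $\{x_1=\dots=x_{n-1}=0\}$ only at the origin. By Nakayama's lemma, $\NN$ is then finite over $K\langle x_1,\dots,x_{n-1}\rangle$. A nonzero fiber of $\NN$ is a finite-dimensional $K$-vector space on which $[\partial_n,x_n]=1$. Taking traces gives a contradiction.

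2) The codimension of $\Car(\NN)$ is the least $i$ such that $\mathrm{Ext}^i(\NN,\hD^{(m)}_\Q)\neq0$. For $m=0$, see \cite[III]{Vir} and \cite[2.8]{Ca3}. The general case follows because Frobenius descent is a Morita equivalence. By flatness, this least integer cannot decrease when the level is raised.
\end{proof}

\begin{empt}[Generic rank]\label{rank}
If $\Car(\NN)$ lies in the zero section, then $\NN^\circ/p$ is $\OO_X$-coherent. So $\NN$ is $\OO_{\X,\Q}$-coherent, and it is locally projective because it has a connection. For a holonomic $\NN$ this holds on a dense open subset, which defines the generic rank $\rk\NN$ when $X$ is connected.

On an affine open set, the image of $\NN$ in $\NN^{[m']}$ is dense, since operators of finite order are dense and preserve this image. Submodules of a finite module over a noetherian Banach algebra are closed. Hence $\NN\to\NN^{[m']}$ is surjective wherever both sides are $\OO_{\X,\Q}$-coherent. This has two consequences.
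\begin{enumerate}[(a)]
\item For $\NN$ holonomic on $\hP^n$, we have $\rk\NN^{[m']}\leq\rk\NN$.
\item An $F$-module $\M$ with $\Car(\M)$ in the zero section is $\OO_{\X,\Q}$-coherent, that is, a convergent $F$-isocrystal. Indeed, for admissible $m$, the map $\M^{(m)}\to\M^{(m+s)}$ is a surjection between modules of the same rank.
\end{enumerate}
We also recall that $\OO_{\X,\Q}^{[m']}=\OO_{\X,\Q}$, because at each level $\OO_{\X,\Q}$ is locally the quotient by the left ideal generated by the $\partial_i$.
\end{empt}

\begin{empt}[Filtered complexes]\label{filtered}
Let $f\colon X\to Y$ be a morphism of smooth varieties. Let $\overline{\NN}_0$ be a coherent $\D^{(0)}$-module with a good filtration, and put $\G=\gr\overline{\NN}_0$. Since $\gr\D^{(0)}$ is the symmetric algebra of the tangent sheaf, the computations of \cite{Lau} apply unchanged.
\begin{enumerate}[(a)]
\item Suppose $\overline{\NN}_0$ lives on $X$ and $f$ is projective. Then $f_+\overline{\NN}_0$ is computed by a filtered complex with graded complex $\R f_{\pi*}(\bL f_d^*\G\otimes\omega_{X/Y})$. For a closed immersion, this is the usual filtration of the direct image. For a projection, take a \v{C}ech resolution of the filtered relative de Rham complex.
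\item Suppose $\overline{\NN}_0$ lives on $Y$. A filtered free resolution shows that $\bL f^*\overline{\NN}_0$ is locally computed by a filtered complex with graded complex $f_{d*}\bL f_\pi^*\G$. The latter has coherent cohomology if $f$ is non-characteristic for the support of $\G$.
\end{enumerate}
These filtrations are exhaustive and bounded below, and $\gr\HH^i$ is a subquotient of $\HH^i\gr$ (see \cite[1.14]{Ca3}). So when $\HH^i\gr$ is coherent, the induced filtration of $\HH^i$ is good.
\end{empt}

\begin{prop}\label{estimates}
Let $f\colon\X\to\Y$ be a morphism.
\begin{enumerate}
\item Let $\NN$ be a module of level $m$, or an $F$-module, on $\X$. If $f$ factors through an immersion into some $\hP^n\times\Y$ and is proper on the support of $\NN$, then $\Car(f_+\NN)\subset f_\circ\Car(\NN)$.
\item Let $\NN$ be a module of level $m$ on $\Y$. Suppose $f$ is a closed immersion or a finite flat homeomorphism, and is non-characteristic for $\Car(\NN)$. Then $\bL f^*\NN^\circ$ is coherent, and $f^*\NN$ is a module of level $m$ with $\Car(f^*\NN)\subset f^\circ\Car(\NN)$.
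\end{enumerate}
\end{prop}

\begin{proof}
In 1), $f_+$ is composed of a direct image by a closed immersion, an extension by zero of a module with closed support, and a direct image by a projection. So we may assume $f$ projective. Let $\E$ denote $f_+\NN^\circ$ in the first case and $\bL f^*\NN^\circ$ in the second. By \ref{berthelot}(ii) and \ref{filtered}, $\E\otimes^{\bL}_\V k$ is coherent and satisfies the stated estimate. Hence $\E$ is coherent. The exact sequences
\begin{equation}\label{uct}
0\to\HH^i(\E)/p\to\HH^i(\E\otimes^{\bL}_\V k)\to\HH^{i+1}(\E)[p]\to0
\end{equation}
give the estimate for $\E_\Q$. For an $F$-module, apply this at a large admissible level and use that $f_+$ commutes with the change of level.
\end{proof}

\section{Change of level and radicial inverse images}\label{sec-level}

The aim of this section is to extend \ref{estimates}.2 to holonomic $F$-modules, in the case of a homeomorphism.

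\begin{ntn}[Radon transform]\label{radon}
Let $\fP=\hP^n$ with $n\geq1$, and let $\gamma$ be its structural morphism. For $e\geq1$, let $\fP^\vee$ be the projective space of hypersurfaces of degree $e$. Let $\mathfrak{Q}\subset\fP\times\fP^\vee$ be the universal hypersurface, with projections $u$ to $\fP$ and $v$ to $\fP^\vee$. The morphism $u$ is smooth. For a holonomic module $\NN$ of level $m$ on $\fP$, put $R_e\NN:=v_+u^*\NN$ and
$$\chi(\NN):=\sum_i(-1)^i\dim_K\HH^i(\gamma_+\NN),\qquad
\delta_e(\NN):=\chi(\NN)+\sum_i(-1)^i\rk\HH^i(R_e\NN).$$
The ranks make sense by the next lemma. Both numbers are additive in exact sequences. For $n=0$ we put $\delta_e=\chi=\dim_K$.

If $\G$ is a coherent sheaf on $T^*X$ whose support is a cone of dimension at most $\dim X$, let $\seg(\G)$ be the Segre class of its cycle in dimension $\dim X$ (see \cite[4.1]{Ful}).
\end{ntn}

\begin{lem}\label{formula}
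Let $\NN$ be a holonomic module of level $m$ on $\fP$.
\begin{enumerate}
\item The modules $\HH^i(R_e\NN)$ are holonomic. For $i\neq0$ they are $\OO_{\fP^\vee,\Q}$-coherent.
\item If $h$ is the hyperplane class of $P$, then
\begin{equation}\label{delta}
\delta_e(\NN)=\int_P\frac{c(\Omega^1_P)}{1-eh}\cap\seg(\G(\NN)).
\end{equation}
\item We have $\delta_e(F^*\NN)=\delta_e(\NN)$. If $\NN\neq0$, then $\delta_e(\NN)>0$ for large $e$. If $\NN\neq0$ has finite support, then $\chi(\NN)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Put $\G=\G(\NN)$. Let $B$ be the total space of the conormal line bundle of $Q$ in $P\times P^\vee$, with its maps $\alpha\colon B\to T^*P$ and $\beta\colon B\to T^*P^\vee$. It is the kernel of the surjection $u^*T^*P\oplus v^*T^*P^\vee\to T^*Q$. So $u_d$ and $v_d$ are transversal, with fiber product $B$. By \ref{filtered}, $v_+u^*\overline{\NN}_0$ is computed by a filtered complex with graded complex $\R\beta_*(\bL\alpha^*\G\otimes\omega_{Q/P^\vee})$, up to a sign in $\alpha$ which plays no role.

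Let $B^\times$ be the complement of the zero section. It is also the complement of the zero section in the vector bundle $\ker(H^0(P,\OO(e))\otimes\OO(-e)\to\OO)$ over $P$, and $\alpha$ is induced by the surjection of this bundle onto $\Omega^1_P$. Hence $\alpha$ is smooth on $B^\times$, of relative dimension $\dim P^\vee-n$. Since $\OO(e)$ is very ample, $\beta$ is a closed immersion of $B^\times$ into the complement of the zero section of $T^*P^\vee$. Away from that zero section, the graded complex is therefore concentrated in degree $0$, with support of dimension at most $\dim P^\vee$. We conclude by \eqref{uct} and \ref{rank}.

2) Let $X$ be smooth and projective over a field, $\G'$ a sheaf on $T^*X$ as in \ref{radon}, $\LL$ a line bundle, and $0$ the zero section. The Riemann--Roch theorem and \cite[Example 4.1.8]{Ful} give
\begin{equation}\label{RR}
\chi(X,\bL0^*\G'\otimes\LL)=\int_Xc(\Omega^1_X)\cap\seg(\G').
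\end{equation}
By \eqref{uct}, the two alternating sums in $\delta_e(\NN)$ can be computed modulo $p$. By Frobenius descent they can be computed from $\overline{\NN}_0$, and then from the graded complexes. Thus $\chi(\NN)=\int_Pc(\Omega^1_P)\cap\seg(\G)$.

Let $H$ be the generic hypersurface, defined over the function field of $P^\vee$. Its equation is not a zero divisor on $\G$. The generic fiber of $B$ is the kernel of $\rho\colon T^*P|_H\to T^*H$. The support of $\alpha^*\G$ in $B^\times$ is conical of dimension at most $\dim P^\vee$, so it does not dominate $P^\vee$. Hence $\rho$ is finite on the support of $\G|_H$, and the second sum is given by \eqref{RR} with $X=H$ and $\G'=\rho_*(\G|_H)$. A finite linear map of cones preserves Segre classes, and $c(\Omega^1_H)=c(\Omega^1_P)/(1-eh)$. The second sum is therefore $\int_P\frac{eh}{1-eh}\,c(\Omega^1_P)\cap\seg(\G)$. Adding $\chi(\NN)$ gives \eqref{delta}.

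3) The first assertion follows from \eqref{GF}. If $\NN\neq0$, the $n$-dimensional cycle of $\G$ is nonzero by \ref{bernstein}. The Segre class of an irreducible cone is a positive multiple of its base plus terms of lower dimension. So \eqref{delta} is a polynomial in $e$ with positive leading coefficient. If the support of $\NN$ is finite, $H$ avoids it and $\delta_e(\NN)=\chi(\NN)$.
\end{proof}

\begin{lem}\label{monotone}
For a holonomic module $\NN$ of level $m$ on $\fP$ and $m'\geq m$, we have $\chi(\NN^{[m']})=\chi(\NN)$ and $\delta_e(\NN^{[m']})\leq\delta_e(\NN)$.
\end{lem}

\begin{proof}
By \ref{berthelot}, $\gamma_+\NN^{[m']}=\gamma_+\NN$ and $\HH^i(R_e(\NN^{[m']}))=\HH^i(R_e\NN)^{[m']}$. Let $i\neq0$. By \ref{formula}.1 and GAGA, $\HH^i(R_e\NN)$ comes from a vector bundle with integrable connection on a projective space over $K$. It is thus a sum of copies of $\OO_{\fP^\vee,\Q}$, and its rank does not change with the level. For $i=0$ the rank cannot increase, by \ref{rank}(a).
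\end{proof}

\begin{lem}\label{restriction}
Let $\M$ be a holonomic $F$-module on $\fP$ and $m\leq m'$ be admissible levels. Let $i\colon\mathfrak{L}\hookrightarrow\fP$ be a linear subspace which is non-characteristic for $\Car(\M)$ and satisfies $\dim i^\circ\Car(\M)\leq\dim L$. Then the canonical map $(i^*\M^{(m)})^{[m']}\to i^*\M^{(m')}$ is an isomorphism.
\end{lem}

\begin{proof}
We may assume $m'=m+s$. By \ref{estimates}.2, $\NN:=i^*\M^{(m)}$ is holonomic. Choose homogeneous coordinates in which $\mathfrak{L}$ is a coordinate subspace. The standard lifting of Frobenius preserves $\mathfrak{L}$, so $i^*\M^{(m')}\simeq F^*\NN$.

On an affine open set, the image of $\M^{(m)}$ is dense in $\M^{(m')}$. So our map $\NN^{[m']}\to i^*\M^{(m')}$ has dense image. This image is a submodule of a finite module over a noetherian Banach algebra, so it is closed, and the map is surjective. Its kernel $\KK$ is holonomic by \ref{bernstein}.2. By \ref{formula}.3 and \ref{monotone},
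$$\delta_e(\KK)=\delta_e(\NN^{[m']})-\delta_e(F^*\NN)\leq0$$
for all $e$. Hence $\KK=0$, by \ref{formula}.3 again.
\end{proof}

\begin{prop}\label{injective}
Let $\M$ be a holonomic $F$-module on $\fP$, $m$ an admissible level and $\U\subset\fP$ an open subset. A coherent submodule $\KK\subset\M^{(m)}|_\U$ which maps to zero in $\M|_\U$ is zero.
\end{prop}

\begin{proof}
We may assume $\U$ affine. As $\KK$ is finitely generated, it maps to zero in $\M^{(m')}$ for some admissible $m'$. Suppose $\KK\neq0$ and let $r$ be the dimension of its support. Choose a lattice of $\M^{(m)}|_\U$ and a good filtration of its reduction. Give $\KK$ and $\M^{(m)}|_\U/\KK$ the induced lattices and filtrations. The three graded modules are finite over the commutative noetherian ring $\gr\D^{(m)}_U$.

Let $i\colon\mathfrak{L}\hookrightarrow\fP$ lift a general linear subspace $L$ of codimension $r$. The group $\mathrm{PGL}_{n+1}$ is transitive on $P$ and on $\PP(T^*P)$, so a dimension count shows that $i$ satisfies the hypotheses of \ref{restriction}. Moreover, $L$ meets the support of $\KK$ in a nonempty finite set. By avoiding associated primes, we also ensure that the equations of $L$ form a regular sequence on the three graded modules. The derived restrictions of the three lattices are then concentrated in degree $0$ and have no $p$-torsion.

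Consequently $\LL:=i^*\KK$ is a nonzero submodule of $(i^*\M^{(m)})|_{\mathfrak{L}\cap\U}$ with finite support. Its extension by zero to $\mathfrak{L}$ is holonomic. By \ref{formula}.3 and \ref{monotone}, $\chi(\LL^{[m']})=\chi(\LL)>0$, so $\LL^{[m']}\neq0$. By flatness and \ref{restriction}, the map $\LL^{[m']}\to i^*\M^{(m')}$ is injective on $\mathfrak{L}\cap\U$. But this map is zero, because $\KK\to\M^{(m')}$ is zero. This is a contradiction.
\end{proof}

\begin{empt}[Compactifiable modules]\label{compactifiable}
Let $\X$ be affine. We call a holonomic $F$-module $\M$ on $\X$ \emph{compactifiable} if, for some closed immersion $i\colon\X\hookrightarrow\hA^N$, the module $i_+\M$ is the restriction of a holonomic $F$-module on $\hP^N$. On a smooth projective formal scheme, holonomic $F$-modules are overholonomic \cite{Ca2}. So the compactifiable modules are the restrictions to $\X$ of the overholonomic $F$-modules on the variety $X$, in the six functor formalism of \cite{CT} and \cite[\S1]{AC}. The notion therefore does not depend on $i$ and passes to affine open subsets. It includes the restriction to an affine open subset of any holonomic $F$-module on a smooth projective formal scheme.

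By a \emph{radicial cover} we mean a finite flat morphism $g\colon\Y\to\X$ whose special fiber is a universal homeomorphism. In this case $g^!=g^*=\OO_\Y\otimes_{\OO_\X}-$. The formalism is invariant under finite universal homeomorphisms of varieties \cite[\S1.3]{AC}. In particular, $g^*$ and $g_+$ are mutually inverse equivalences between the categories of compactifiable modules.
\end{empt}

\begin{prop}\label{pullback}
Let $g\colon\Y\to\X$ be a radicial cover of affine formal schemes and $\M$ a compactifiable module on $\X$. On the open subset where $g$ is non-characteristic for $\Car(\M)$, we have $\Car(g^*\M)\subset g^\circ\Car(\M)$.
\end{prop}

\begin{proof}
We may shrink $\X$ and assume $g$ non-characteristic everywhere. Put $\E:=g^*\M$, so that $\E=\varinjlim g^*\M^{(m)}$. Descend $\E$ to a level $m_0$. Since $\E^{(m_0)}$ is finitely presented, its map to $\E$ factors through $g^*\M^{(m)}$ for large $m$. This gives a $\hD^{(m)}_{\Y,\Q}$-linear map
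$$\theta\colon\E^{(m)}\to g^*\M^{(m)}$$
compatible with the maps to $\E$. Take $m$ admissible for both modules. The target of $\theta$ is coherent by \ref{estimates}.2, so $\ker\theta$ is coherent, and it maps to zero in $\E$.

The module $\E$ is compactifiable. Choose $i\colon\Y\hookrightarrow\hA^N$ and a holonomic $F$-module $\overline{\E}$ on $\hP^N$ extending $i_+\E$. For large $m$ we have $i_+\E^{(m)}=\overline{\E}^{(m)}|_{\hA^N}$. The functor $i_+$ is exact and faithful at level $m$, and it commutes with the change of level. Hence \ref{injective} applies to $i_+\ker\theta$ and shows that $\theta$ is injective. Thus $\Car(\E)\subset\Car(g^*\M^{(m)})\subset g^\circ\Car(\M)$.
\end{proof}

\section{Partial Frobenius morphisms and polar stratifications}

\begin{ntn}\label{psi}
For $a\in\N^n$, let $\psi_a\colon\hA^n\to\hA^n$ be given by $u_i=t_i^{q^{a_i}}$. Let $\X$ be affine and \'etale over the source. By the topological invariance of the \'etale site, $\X$ is the inverse image of a unique $\X_a$ which is \'etale over the target. We again write $\psi_a\colon\X\to\X_a$ for the resulting radicial cover. The $t_i$ are coordinates on $\X$ and the $u_i$ are coordinates on $\X_a$.
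\end{ntn}

\begin{prop}\label{straighten}
Let $\M$ be a compactifiable module on $\X$, let $x\in X$, and let $J\subset\{1,\dots,n\}$. Suppose that
\begin{enumerate}[(i)]
\item $\Car(\M)_x$ contains no nonzero element of $\langle dt_i: i\in J\rangle$;
\item for some $b\in\N$, we have $a_i\leq b$ for $i\in J$ and $a_i>b$ for $i\notin J$.
\end{enumerate}
Then $\Car(\psi_{a+}\M)_{\psi_a(x)}\subset\langle du_i: i\notin J\rangle$.
\end{prop}

\begin{proof}
Put $a'_i=\min(a_i,b)$, $\Y=\X_{a'}$ and $y=\psi_{a'}(x)$. Let $w_1,\dots,w_n$ be the coordinates on $\Y$. There are two radicial covers
$$\X_{(b,\dots,b)}\overset{g}{\longleftarrow}\Y\overset{f}{\longrightarrow}\X_a .$$
The map $g$ fixes the coordinates outside $J$ and raises those in $J$ to powers of $q$. The map $f$ fixes the coordinates in $J$ and raises the others to positive powers of $q$. We have $f\psi_{a'}=\psi_a$.

The formal scheme $\X_{(b,\dots,b)}$ is the base change of $\X$ by $\sigma^b$, and $g\psi_{a'}$ lifts the relative Frobenius. Let $\M'$ be the base change of $\M$ by $\sigma^b$. The Frobenius structure gives $\M\simeq\psi_{a'}^*g^*\M'$. By \ref{compactifiable},
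\begin{equation}\label{pushpull}
\psi_{a+}\M\simeq f_+g^*\M' .
\end{equation}

The module $\M'$ satisfies (i) at the point $g(y)$. The map $dg$ leaves unchanged the components of a covector indexed outside $J$. So if $\xi\in\Car(\M')_{g(y)}$ and $dg(\xi)\in\langle dw_i:i\in J\rangle$, then $\xi=0$. In particular, $g$ is non-characteristic at $y$. By \ref{pullback}, $\Car(g^*\M')_y$ contains no nonzero element of $\langle dw_i:i\in J\rangle$.

Now let $\eta=\sum\eta_i\,du_i$ belong to $\Car(\psi_{a+}\M)_{f(y)}$. As $f$ is injective, \ref{estimates}.1 and \eqref{pushpull} show that $df(\eta)\in\Car(g^*\M')_y$. But $df(\eta)=\sum_{i\in J}\eta_i\,dw_i$. Hence $\eta_i=0$ for all $i\in J$.
\end{proof}

\begin{lem}\label{polar}
Let $C\subset T^*\A^n$ be a closed cone of dimension at most $n$. There exist linear coordinates $t_1,\dots,t_n$, closed subsets $\A^n=Z_n\supset\dots\supset Z_0\supset Z_{-1}=\emptyset$ and an integer $c\geq1$ with the following properties, where $S_r:=Z_r\setminus Z_{r-1}$.
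\begin{enumerate}[(i)]
\item The projection $\pi_r=(t_1,\dots,t_r)$ is finite on $Z_r$.
\item For $x\in S_r$, the cone $C_x$ contains no nonzero element of $\langle dt_1,\dots,dt_r\rangle$.
\item Suppose $a_{i+1}\geq a_i+c$ for all $i$. Then the reduced subvariety $\Sigma_r:=\psi_a(S_r)$ is \'etale over $\A^r$ through $(u_1,\dots,u_r)$, and $du_i$ vanishes on it for $i>r$. In particular $\Sigma_r$ is smooth, with conormal bundle $\Sigma_r\times\langle du_{r+1},\dots,du_n\rangle$.
\end{enumerate}
If $C$ is stable under the homotheties of $\A^n$, so are the $Z_r$.
\end{lem}

\begin{proof}
1) Let $E$ be the space of linear forms, so that $T^*\A^n=\A^n\times E$. We construct $Z_r$, a subspace $E_r\subset E$ of dimension $r$, and the forms $t_{r+1},\dots,t_n$ by descending induction on $r$. We require that the projection $\pi_r\colon\A^n\to\A^r$ defined by $E_r$ be finite on $Z_r$. We also require that
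$$W_r:=\PP(C)\cap(\A^n\times\PP(E_r))$$
have dimension at most $r-1$, and that its image in $\A^n$ lie in $Z_r$. We start with $E_n=E$ and $Z_n=\A^n$.

Suppose the construction done at a step $r\geq1$. The generic fiber of $Z_r\to\A^r$ is finite. So there is an integer $c_r\geq0$ such that the $q^{c_r}$th powers of $t_{r+1},\dots,t_n$ on this fiber are separable over $k(\A^r)$. The reduced image $Z'_r$ of $Z_r$ under $(\pi_r,t_{r+1}^{q^{c_r}},\dots,t_n^{q^{c_r}})$ is then finite \'etale over a dense open subset of $\A^r$. Let $\Delta_r$ be the complement of the largest such subset.

Define $Z_{r-1}$ as the union of $Z_r\cap\pi_r^{-1}(\Delta_r)$ and the image of $W_r$. It is closed in $Z_r$, of dimension at most $r-1$. Take a general hyperplane $E_{r-1}\subset E_r$ and any $t_r\in E_r\setminus E_{r-1}$. By Noether normalization applied to $\pi_r(Z_{r-1})$, the map $\pi_{r-1}$ is finite on $Z_{r-1}$. The hyperplane contains no component of $W_r$, so $\dim W_{r-1}\leq r-2$. This completes the induction and proves (i) and (ii). If $C$ is stable under homotheties, then by induction so are $\Delta_r$ and $Z_{r-1}$.

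2) Let $c$ exceed all the $c_r$. Assertion (iii) is clear for $r=0$. For $r\geq1$, let $A$ be the strict henselization of $\A^r$ at a point outside $\Delta_r$. Let $A'\subset A$ be the strict henselization at its image under $(u_1,\dots,u_r)$. Since $a_1,\dots,a_r\leq a_r$, we have $A^{q^{a_r}}\subset A'$.

Over $A$, the scheme $Z'_r$ is a disjoint union of sections. So $Z_r$ is, as a set, a disjoint union of pieces $\{t_i^{q^{c_r}}=f_i\text{ for }i>r\}$ with $f_i\in A$. Put $g_i:=f_i^{q^{a_r}}\in A'$. Over $A'$, the image of such a piece under $\psi_a$ is the graph
$$u_i=g_i^{\,q^{a_i-a_r-c_r}}\qquad(i>r).$$
These graphs are disjoint because $\psi_a$ is radicial. They are graphs of $p$th powers because $a_i>a_r+c_r$. As $S_r$ is open in $Z_r\setminus\pi_r^{-1}(\Delta_r)$, this proves (iii).
\end{proof}

\section{Lagrangianity up to universal homeomorphism}

The morphisms in the next two theorems depend only on the cone $C$. A single morphism therefore works for any finite family of holonomic modules or complexes.

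\begin{thm}\label{local}
Let $\X$ be affine and \'etale over $\hA^n$, and let $C\subset T^*X$ be a closed cone of dimension at most $n$. After a linear change of coordinates, there is an integer $c$ with the following property. Whenever $a_{i+1}\geq a_i+c$ for all $i$, there is a stratification $X_a=\bigsqcup_r\Sigma_r$ such that
$$\Lambda:=\bigsqcup_rT^*_{\Sigma_r}X_a=\bigsqcup_r\Sigma_r\times\langle du_{r+1},\dots,du_n\rangle$$
is closed, and $\Car(\psi_{a+}\M)\subset\Lambda$ for every compactifiable $\M$ with $\Car(\M)\subset C$. Moreover, $\Car(\psi_{a+}\M)$ is a finite union of conormal varieties.
\end{thm}

\begin{proof}
Apply \ref{polar} to the closure of the image of $C$ in $T^*\A^n$. Lift the coordinates to $\V$ and pull back the $\Sigma_r$ to $X_a$. The set $\Lambda$ is closed, being the pull-back of $\bigcup_r\psi_a(Z_r)\times\langle du_{r+1},\dots,du_n\rangle$. At a point above $S_r$, Proposition \ref{straighten} applies with $J=\{1,\dots,r\}$ and $b=a_r$ (for $r=0$ there is nothing to prove). This gives the inclusion. By purity (see \ref{car}), each component of $\Car(\psi_{a+}\M)$ has dimension $n$. It is therefore the closure of the conormal bundle of a connected component of some $\Sigma_r$.
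\end{proof}

\begin{rem}
The theorem can also be stated with an inverse image. Take $J=\{1,\dots,n\}$ and $b=a_n$ in \eqref{pushpull}. Up to a base change by a power of $\sigma$, the module $\psi_{a+}\M$ is the inverse image of $\M$ on the smooth radicial cover of $\X$ obtained by adjoining a $q^{a_n-a_i}$th root of each $t_i$.
\end{rem}

\begin{thm}\label{global}
Let $\X$ be a smooth projective formal scheme and $C\subset T^*X$ a closed cone of dimension at most $\dim X$. There exist a finite morphism $\psi\colon\X\to\hP^N$, radicial on the special fibers, and a stratification $\mathcal{S}$ of $\PP^N$ such that
$$\Car(\psi_+\M)\subset\bigcup_{\Sigma\in\mathcal{S}}T^*_\Sigma\PP^N$$
for every $F$-module $\M$ with $\Car(\M)\subset C$. Moreover, $\Car(\psi_+\M)$ is a finite union of conormal varieties.
\end{thm}

\begin{proof}
By \ref{estimates}.1 applied to a closed immersion, we may assume $\X=\hP^{n-1}$.

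1) We first construct $\psi$. Let $\widetilde C\subset T^*\A^n$ be the closure of the pull-back of $C$ to $\A^n\setminus\{0\}$. It has dimension at most $n$ and is stable under homotheties. Apply \ref{polar} to $\widetilde C$, choose $a$ as in \ref{polar}(iii), and put $q_i=q^{a_i}$. Let $\psi$ be given by the monomials of degree $q_n$
$$z_{il}:=t_i^{q_i}\,t_l^{q_n-q_i}\qquad(1\leq l\leq i\leq n).$$
Since $z_{ii}=t_i^{q_n}$, this is a finite morphism with radicial special fiber.

The inverse image of the chart $\{z_{jj}\neq0\}$ is the chart $\{t_j\neq0\}$, which we identify with $\{t_j=1\}\subset\hA^n$. On it we have $\psi=v_j\psi_j$. Here $\psi_j\colon\{t_j=1\}\to\{u_j=1\}$ is induced by $\psi_a$, and $v_j$ is given by $z_{il}=u_iu_l^{(q_n-q_i)/q_l}$. The morphism $v_j$ is finite and injective. On
$$L_j:=\{u_1=\dots=u_{j-1}=0,\ u_j=1\}$$
it is a closed immersion into the chart, because $z_{ij}=u_i$ for $i>j$.

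2) We next construct $\mathcal{S}$. The sets $B_j:=\{t_1=\dots=t_{j-1}=0,\ t_j=1\}=\psi_a^{-1}(L_j)$ form a partition of $\PP^{n-1}$. The cone $Z_r$ is finite over $\A^r$, so $\pi_r$ does not vanish on $Z_r\setminus\{0\}$. Hence $B_j\cap S_r$ is empty unless $j\leq r$. In that case $\Sigma_r\cap L_j$ is \'etale over $\A^{r-j}$, and $v_j$ maps it isomorphically onto a smooth locally closed subvariety $\Sigma_{r,j}$ of $\PP^N$. Let $\mathcal{S}$ consist of the $\Sigma_{r,j}$ and the complement of the image of $\psi$.

3) Let $x\in B_j\cap S_r$ and $J=\{1,\dots,r\}\setminus\{j\}$. A covector $\sum_{i\in J}\xi_i\,d(t_i/t_j)$ at $x$ pulls back to $\sum_{i\in J}\xi_i(dt_i-t_i\,dt_j)$, which lies in $\langle dt_1,\dots,dt_r\rangle$. If the covector belongs to $C$, it is zero by \ref{polar}(ii). So \ref{straighten} applies to $\psi_j$, with $b=a_r$, and gives
$$\Car(\psi_{j+}\M)_{\psi_j(x)}\subset\langle du_{r+1},\dots,du_n\rangle .$$
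These covectors vanish on $\Sigma_r\cap L_j$. Let $\zeta\in\Car(\psi_+\M)_{\psi(x)}$. By \ref{estimates}.1 and the injectivity of $v_j$, the covector $dv_j(\zeta)$ is one of them. Therefore $\zeta$ is conormal to $\Sigma_{r,j}$.

This proves the inclusion. It shows that the cohomology sheaves of $\psi_+\M$ are holonomic, and the last assertion follows from purity.
\end{proof}

\begin{thm}\label{etale}
Let $\ell\neq p$ be a prime. Theorems \ref{local} and \ref{global} hold with formal schemes replaced by smooth $k$-varieties, $\M$ by any bounded constructible complex $\FF$ of $\Z/\ell^\nu$-sheaves, and $\Car(\psi_+\M)$ by the singular support $SS(\psi_*\FF)$.
\end{thm}

\begin{proof}
Beyond geometry, the proofs of \ref{straighten}, \ref{local} and \ref{global} use only the following properties, all known for \'etale sheaves.
\begin{enumerate}[(a)]
\item Every component of $SS(\FF)$ has the dimension of the ambient variety \cite[1.3]{Bei}.
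\item We have $SS(f_*\FF)\subset f_\circ SS(\FF)$ for $f$ proper, and $SS(g^*\FF)\subset g^\circ SS(\FF)$ for $g$ non-characteristic \cite[2.2]{Bei}.
\item For a universal homeomorphism $g$, the functors $g^*$ and $g_*$ are mutually inverse.
\item The complex $\FF$ is the inverse image, by the relative Frobenius, of its base change by the Frobenius of $k$. Singular supports commute with this base change \cite[1.4]{Bei}.\qedhere
\end{enumerate}
\end{proof}

\begin{coro}[Isotopy lemma]\label{isotopy}
Keep the notation of \ref{global}. Let $\U\subset\hP^N$ be open, and let $f\colon\U\to\Y$ be a morphism whose special fiber is smooth on $\Sigma\cap U$ for every $\Sigma\in\mathcal{S}$.
\begin{enumerate}
\item If $\Car(\M)\subset C$ and $f$ is proper on the support of $(\psi_+\M)|_\U$, then the cohomology sheaves of $f_+((\psi_+\M)|_\U)$ are convergent $F$-isocrystals.
\item If $SS(\FF)\subset C$, then $U\to Y$ is universally locally acyclic relative to $\psi_*\FF$.
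\end{enumerate}
\end{coro}

\begin{proof}
No nonzero covector of $Y$ pulls back to a covector conormal to a stratum. The first assertion follows from \ref{estimates}.1 and \ref{rank}(b), the second from \cite[2.1(ii)]{Bei}.
\end{proof}

We finish by showing that the radicial morphism is needed even for constant coefficients. The auxiliary cover $h$ below is, up to a sign, the one in the example of \cite[1.3]{Bei}.

\begin{prop}\label{example}
Let $S\subset\A^3$ be the surface $z^p=x^{2p}y$. Then $\Car(\OO_{\hA^3}({}^\dag S)_\Q)$ is not Lagrangian.
\end{prop}

\begin{proof}
Let $f\colon\hA^2\to\hA^3$ be given by $(x,w)\mapsto(x,w^p,x^2w)$. Its special fiber is a finite universal homeomorphism onto $S$. By \cite[\S1.3]{AC},
$$\E:=\OO({}^\dag S)_\Q/\OO_\Q=\R\underline{\Gamma}^\dag_S(\OO_\Q)[1]\simeq f_+\OO_{\hA^2,\Q}.$$
In characteristic $p$ we have $df(\xi\,dx+\eta\,dy+\zeta\,dz)=(\xi+2xw\zeta)\,dx+x^2\zeta\,dw$. By \ref{estimates}.1, $\Car(\E)$ is contained in the union of the two irreducible threefolds
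$$C_1:=S\times\langle dy\rangle,\qquad C_2:=\{x=z=\xi=0\}.$$
On $C_2$ the canonical $1$-form is $\eta\,dy$, which is nonzero. It is thus enough to show that $C_2\subset\Car(\E)$.

Otherwise, purity gives $\Car(\E)\subset C_1$. The map $g(x,y,z)=(x,y-z)$ is finite on $S$, and $g_\circ C_1$ is the zero section. Put $h=gf$, so that $h(x,w)=(x,w^p-x^2w)$. By \ref{estimates}.1 and \ref{rank}(b), the cohomology sheaves of $g_+\E=h_+\OO_\Q$ are convergent $F$-isocrystals on $\A^2$. The Euler characteristic of the extraordinary fiber of $h_+\OO_\Q$ is then the same at all points. Direct images commute with local cohomology \cite[2.2]{Ca1}, so this number counts the points of the fiber of $h$. The count is $p$ where $x\neq0$ and $1$ where $x=0$, a contradiction.
\end{proof}

\begin{rem}
The image of the morphism in \ref{global} is universally homeomorphic to $X$, but it is singular in general. Theorem \ref{local} gives smooth models only locally, and we do not know whether a smooth global model always exists. On the $p$-adic side, the compactifiability hypothesis enters through \ref{injective} and \ref{compactifiable}. For \'etale sheaves no such hypothesis is needed.
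\end{rem}

\end{document}
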